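\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Degenerate connections to a tangential singularity]
{The exact cyclicity of a connection to a tangential singularity of planar Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed trajectory of a planar Filippov system that reaches a point of the switching line along one vector field and turns back along the other. The two fields may have any finite contact orders $a$ and $b$ with the line, and the displacement function may vanish to any order $n$. We prove that the largest number of disjoint cycles, crossing or sliding, that bifurcate from this trajectory is exactly $n+\lfloor(\min\{a,b\}-1)/2\rfloor$, and we determine how many of each kind can coexist. For a connection to a visible two-fold singularity we also obtain the bifurcation diagram in every codimension $n$. It has $5\cdot2^n-1$ configurations. The case $a=b=n=2$ is due to Novaes, Teixeira and Zeli.
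\end{abstract}

\maketitle

\section{Introduction}

Many mechanical, electrical and control devices obey equations that change abruptly across a switching manifold. Filippov \cite{F} gave a notion of solution for such equations, and their generic planar bifurcations of low codimension were classified in \cite{KRG,GST}. A point where one of the vector fields is tangent to the switching manifold can be joined to itself by a trajectory, much as a saddle of a smooth system can. As for a saddle loop \cite{Rou}, one wants to know the bifurcation diagram of the connection and its cyclicity, that is, the number of cycles it can produce.

The simplest connection is the critical crossing cycle through a regular-fold singularity. It unfolds into one cycle, which is either crossing or sliding \cite{KRG,FPT}. Novaes, Teixeira and Zeli \cite{NTZ} treated the connection of a visible two-fold singularity to itself. Assuming that the displacement function has a zero of order exactly two, they showed that the connection has codimension two and found its bifurcation diagram, in which at most two cycles appear; see also \cite{LH,WHW}. Andrade, Gomide and Novaes \cite{AGN} extended the method to polycycles and obtained further diagrams of codimension two.

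For tangencies of arbitrary order, lower bounds are known. When the contact orders satisfy $a,b\ge6$, Fang and Chen \cite{FC} constructed $C^1$-small perturbations with at least $\max\{a,b\}-1$ crossing and sliding cycles. Chen, Fang and Li \cite{CFL} recently gave lower bounds for grazing loops, which stay on one side of the switching manifold. We know of no earlier upper bound for the total number of cycles at arbitrary contact orders, and of no diagram for the two-fold connection in higher codimension.

Our goal is to remove both the restriction to folds and the non-degeneracy hypothesis of \cite{NTZ}. We find the exact cyclicity for all contact orders, and the bifurcation diagram of every two-fold connection of finite multiplicity. The displacement function does not account for all the cycles: when both contact orders are at least three, some sliding cycles correspond to none of its zeros. For example, a generic cusp-cusp connection has a displacement function of order three and cyclicity four.

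We use transition maps as in \cite{NTZ,AGN}, and we perturb by functions rather than by parameters, as in \cite{FC}. Sliding cycles are created through the critical crossing and grazing-sliding bifurcations of \cite{KRG}. The new ingredients are a counting argument valid for all cycles, however they slide, and an induction that attains the resulting bounds.

Section \ref{basic} fixes the terminology, and Section \ref{main} states Theorems \ref{TA}, \ref{TB} and \ref{TC}. Section \ref{prelim} reduces the dynamics to two functions of one variable. The theorems are proved in Sections \ref{proofA}, \ref{proofB} and \ref{proofC}. Section \ref{example} gives piecewise Hamiltonian examples, and Section \ref{conclusion} lists what remains open.

\section{Basic notions on Filippov systems}\label{basic}

Let $\Omega$ be the space of pairs $Z=(X,Y)$ of $C^\infty$ planar vector fields, with the $C^\infty$ topology on compact sets. The field $X=(X^1,X^2)$ acts on $\{y>0\}$ and $Y=(Y^1,Y^2)$ acts on $\{y<0\}$. We identify the switching line $\Sigma=\{y=0\}$ with $\R$. It contains the \emph{crossing region} $\Sigma^c=\{X^2Y^2>0\}$, the \emph{sliding region} $\Sigma^s=\{X^2<0<Y^2\}$ and the \emph{escaping region} $\Sigma^e=\{Y^2<0<X^2\}$. On the last two, solutions may follow the \emph{sliding vector field}
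\begin{equation}\label{svf}
Z^s=\frac{X^1Y^2-Y^1X^2}{Y^2-X^2}\,\frac{\partial}{\partial x},
\end{equation}
whose zeros are the \emph{pseudo-equilibria}.

We say that $X$ has \emph{contact order} $a\ge1$ at $p\in\Sigma$ if $X^1(p)\ne0$ and $X^2|_\Sigma$ vanishes to order $a-1$ at $p$, and similarly for $Y$. Orders $1$, $2$ and $3$ are a transversal point, a \emph{fold} and a \emph{cusp}. A fold is \emph{visible} if the orbit through it lies locally in the closed half-plane where the field acts. A \emph{regular-fold} point has contact orders $1$ and $2$, and a \emph{two-fold} point has contact orders $2$ and $2$.

A \emph{cycle} is a Jordan curve described by a periodic solution and made of finitely many orbit arcs of $X$ in $\{y\ge0\}$, of $Y$ in $\{y\le0\}$, and of $Z^s$. It is \emph{sliding} if it contains a segment of $\Sigma$, and \emph{crossing} if it meets $\Sigma$ only in $\Sigma^c$. A sliding cycle is \emph{regular} if it has a single sliding segment, one end of this segment is a visible regular-fold point, and the cycle contains no other tangency point. A regular sliding cycle is attracting if it slides in $\Sigma^s$ and repelling if it slides in $\Sigma^e$. Like a hyperbolic crossing cycle, it persists under small perturbations.

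Filippov trajectories may split and merge, so overlapping cycles can come in continua. We therefore count pairwise disjoint cycles. This is no restriction for crossing cycles or regular sliding cycles: along them solutions are unique in at least one time direction, so they meet no other cycle.

\subsection{Simple cycles}
We call a cycle $\Gamma_0$ of $Z_0=(X_0,Y_0)$ \emph{simple} if, after a translation along $\Sigma$, it satisfies the following condition.
\begin{itemize}
\item[$(C)$] $\Gamma_0$ arrives at the origin from $\{y<0\}$ along $Y_0$ and leaves it into $\{y>0\}$ along $X_0$. We have $X_0^1(0,0)>0>Y_0^1(0,0)$, the contact orders $a$ of $X_0$ and $b$ of $Y_0$ at the origin are finite, and all other points of $\Gamma_0\cap\Sigma$ lie in $\Sigma^c$.
\end{itemize}
For $a=b=2$ this is the \emph{simple two-fold cycle} of \cite{NTZ}, except that we allow any number of further crossings.

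Fix a section $\tau$ transverse to $\Gamma_0$ at a point off $\Sigma$. Give it a coordinate that vanishes on $\Gamma_0$ and increases to the right of the direction of motion. Take $Z$ near $Z_0$ and a point $z$ near the origin. Follow the orbit of $X$ from $z$, disregarding $\Sigma$, until it leaves a neighborhood of the origin, and then follow $Z$ along $\Gamma_0$ up to $\tau$. Let $H^+(z)$ be the coordinate of the point reached. Define $H^-(z)$ in the same way, using $Y$ and backward time. Put
\[
P(x)=H^+(x,0),\qquad Q(x)=H^-(x,0),\qquad D=P-Q .
\]
We call $D$ the \emph{displacement function}; its sign is opposite to the one used in \cite{NTZ}. For $Z=Z_0$ we write $P_0,Q_0,D_0$.

The \emph{multiplicity} $n\le\infty$ of $\Gamma_0$ is the order of $D_0$ at $0$, and $(a,b,n)$ is its \emph{type}. Changing $\tau$ composes $P_0$ and $Q_0$ with one and the same diffeomorphism, so $n$ is well defined. We shall see that $P_0$ and $Q_0$ have orders $a$ and $b$. Thus $n=\min\{a,b\}$ if $a\ne b$, and $n\ge a$ if $a=b$. The elementary cycles of \cite{NTZ} have type $(2,2,2)$.

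Given a thin annulus $\A_0$ around $\Gamma_0$, a cycle in $\A_0$ is \emph{essential} if it is not contractible in $\A_0$. These are the cycles that bifurcate from $\Gamma_0$. The contractible ones stay near the origin and belong to the local unfolding of the singularity.

\section{Main results}\label{main}

Throughout, $\Gamma_0$ is a simple cycle of $Z_0$ of type $(a,b,n)$. The annulus $\A_0$ and the neighborhood $\V_0\subset\Omega$ of $Z_0$ are those constructed in Subsection \ref{levels}.

\subsection{Perturbation of a simple cycle}
The first result gives the codimension. For a simple two-fold cycle it is $n$.

\begin{mtheorem}\label{TA}
Assume $n<\infty$ and $\ell=\max\{a,b\}\ge2$. There is a map $\eta:\V_0\to\R^{\ell+n-2}$, smooth along smooth families, such that:
\begin{itemize}
\item[$(i)$] $\eta(Z)=0$ if and only if $Z$ has a simple cycle of type $(a,b,n)$ in $\A_0$;
\item[$(ii)$] each $Z\in\V_0$ lies in a smooth $(\ell+n-2)$-parameter family on which $\eta$ is a local diffeomorphism.
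\end{itemize}
\end{mtheorem}

\subsection{Cyclicity}
Put
\[
e=\Big\lfloor\frac{\min\{a,b\}-1}{2}\Big\rfloor,\qquad S=\Big\lfloor\frac{a+b-1}{2}\Big\rfloor .
\]

\begin{mtheorem}\label{TB}
Let $n\le\infty$.
\begin{itemize}
\item[$(i)$] If $Z\in\V_0$ has $c$ non-sliding and $s$ sliding essential cycles in $\A_0$, all pairwise disjoint, then
\begin{equation}\label{bounds}
c\le n,\qquad s\le S,\qquad c+s\le n+e .
\end{equation}
\item[$(ii)$] Conversely, let $c,s\ge0$ be integers satisfying \eqref{bounds}. Then there are $Z$ arbitrarily close to $Z_0$ having at least $c$ hyperbolic crossing cycles and at least $s$ regular sliding cycles, all essential and arbitrarily close to $\Gamma_0$.
\end{itemize}
In particular, the cyclicity of $\Gamma_0$ is exactly $n+e$.
\end{mtheorem}

Thus a simple two-fold cycle of multiplicity $n$ has cyclicity $n$, and at most one of the bifurcating cycles slides. A generic cycle with contact orders $2k\le2l$ has cyclicity $3k-1$. For $n<\infty$, the bounds hold on a $C^r$ neighborhood of $Z_0$, where $r=\max\{a,b,n\}$. Some such smoothness is needed; see Remark \ref{topology}, which also compares Theorem \ref{TB} with \cite{FC}.

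\subsection{Bifurcation diagram}
Now let $a=b=2$ and $D_0(x)=Mx^n+\CO(x^{n+1})$, with $M\ne0$. For $Z$ near $Z_0$, the fields $X$ and $Y$ have visible folds $p_X$ and $p_Y$ near $0$. Put $A=\max\{p_X,p_Y\}$. We describe the dynamics by the polynomial
\[
W_\mu(t)=Mt^n+\mu_{n-1}t^{n-1}+\dots+\mu_1t+\mu_0
\]
on the half-line $t\ge0$, which is Arnold's unfolding of the boundary singularity $B_n$ \cite{Arn}. We also need the constant
\[
\omega=\frac{-Y_0^1\,\partial_xX_0^2}{X_0^1\,\partial_xY_0^2-Y_0^1\,\partial_xX_0^2}\,(0,0)\in(0,1).
\]

\begin{mtheorem}\label{TC}
Let $Z_\la$, $\la\in(\R^m,0)$, be a smooth family through $Z_0$. There are a continuous map $\mu:(\R^m,0)\to(\R^n,0)$ and continuous functions $0<\kappa_1<\kappa_2$ on $\{\mu_1\ne0\}$ such that the following holds for small $\la$.
\begin{itemize}
\item[$(a)$] The crossing cycles of $Z_\la$ in $\A_0$ correspond to the positive roots of $W_\mu$, in order and with the same multiplicities. A simple root gives a stable cycle if $W_\mu'<0$ there, and an unstable one if $W'_\mu>0$.
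\item[$(b)$] If $\mu_1=0$, there is a two-fold point. It lies on a simple two-fold cycle if and only if $\mu_0=0$. The multiplicity of this cycle is that of the root $t=0$.
\item[$(c)$] If $\mu_1\neq0$, there are two regular-fold points. The segment between them lies in $\Sigma^s$ if $\mu_1<0$ and in $\Sigma^e$ if $\mu_1>0$, and it contains exactly one pseudo-equilibrium. Let $\gamma$ be the forward trajectory from $(A,0)$ if $\mu_1<0$, and the backward one if $\mu_1>0$. Put $\theta=\mu_0/(\mu_1|\mu_1|)$. After one turn around $\A_0$, the trajectory $\gamma$ behaves as follows.
\[
\begin{array}{ll}
\theta<0: & \text{it meets $\Sigma^c$ to the right of $A$;}\\
\theta=0: & \text{it closes up into a critical crossing cycle;}\\
0<\theta<\kappa_1: & \text{it closes up into a regular sliding cycle;}\\
\theta=\kappa_1: & \text{it hits the pseudo-equilibrium;}\\
\kappa_1<\theta<\kappa_2: & \text{it slides to the other fold;}\\
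\theta=\kappa_2: & \text{it hits the other fold without sliding;}\\
\theta>\kappa_2: & \text{it misses $\Sigma$ near the origin and leaves $\A_0$.}
\end{array}
\]
\item[$(d)$] There are no other cycles in $\A_0$.
\item[$(e)$] If $m=n$ and $\la\mapsto\eta(Z_\la)$ is a local diffeomorphism, then $\mu$ is a local homeomorphism.
\end{itemize}
Moreover, as $\la\to0$,
\[
(\kappa_1,\kappa_2)\to\frac{(1-\omega^2,\,1)}{2Q_0''(0)}\ \text{ on }\{\mu_1<0\},\qquad
(\kappa_1,\kappa_2)\to\frac{(2\omega-\omega^2,\,1)}{2P_0''(0)}\ \text{ on }\{\mu_1>0\}.
\]
\end{mtheorem}

By a \emph{configuration} we mean the ordered list of multiplicities of the crossing cycles, together with the case of $(b)$ or $(c)$ that occurs. For a two-fold cycle we also record its multiplicity. We shall see that a family as in $(e)$ displays exactly $5\cdot2^n-1$ configurations, and that no family displays any other. For $n=2$ these are $Z_0$ itself and the eighteen cases of \cite[Theorem B]{NTZ}.

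\section{Preliminary results}\label{prelim}

\subsection{Levels of orbits}\label{levels}
Take a small box $B=J\times[-\delta',\delta']$, with $J=[-\delta,\delta]$. Choose it so that $\Gamma_0\cap B$ consists of two arcs joining the origin to the side $x=\delta$, and so that the orbits of $X_0$ and $Y_0$ through points of $J$ cross $B$ between its vertical sides. Let $\A_0$ be the interior of the union of $B$ and a thin tube around $\Gamma_0\setminus B$.

For $Z$ in a small neighborhood $\V_0$ of $Z_0$, trajectories in the tube meet $\Sigma$ only at crossing points and run in the direction of $\Gamma_0$. On $B$ we have
\[
X^1>0>Y^1,\qquad H_y^+<0<H_y^- .
\]
The functions $H^+$ and $H^-$ are first integrals of $X$ and $Y$ on $B$, and we call their values \emph{levels}. On $J$ we get $X^2=-X^1P'/H^+_y$ and $Y^2=-Y^1Q'/H^-_y$. So $X^2$ and $Y^2$ are positive multiples of $P'$ and $Q'$, and
\[
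\Sigma^s\cap J=\{P'<0<Q'\},\qquad \Sigma^e\cap J=\{Q'<0<P'\}.
\]
An orbit of $X$ of level $u$ moves to the right, and it lies above $\Sigma$ exactly where $P>u$. An orbit of $Y$ of level $u$ moves to the left, and it lies below $\Sigma$ exactly where $Q>u$. A trajectory that leaves $B$ through the tube comes back at the level it had when it left.

By $(C)$, the functions $P_0$ and $Q_0$ have orders $a$ and $b$ at $0$, with positive leading coefficients. We take $\delta$ and then $\V_0$ so small that
\begin{equation}\label{der}
P^{(a)}>0,\qquad Q^{(b)}>0,\qquad D^{(n)}\ne0\qquad\text{on }J,
\end{equation}
and so that $P'$, $Q'$ and $D$ have at $\pm\delta$ the signs of the leading terms of $P_0'$, $Q_0'$ and $D_0$. The conditions on $D$ are omitted if $n=\infty$. By Rolle's theorem, $P'$, $Q'$ and $D$ have at most $a-1$, $b-1$ and $n$ zeros in $J$. Since $P'(\delta)>0$, each local maximum of $P$ is followed by a local minimum. Hence $P$ has at most $\lfloor(a-1)/2\rfloor$ local maxima.

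Reflecting in $\Sigma$ and reversing time exchanges $P$ with $Q$, $a$ with $b$, and $\Sigma^s$ with $\Sigma^e$. We call this the \emph{symmetry}.

A point $\xi$ near $0$ is a \emph{closing point} if
\[
P(\xi)=Q(\xi)=u\qquad\text{and}\qquad P,Q>u\ \text{ on }(\xi,\delta].
\]
The orbits of level $u$ then form a simple cycle through $(\xi,0)$. Its type is given by the orders of $P-u$, $Q-u$ and $D$ at $\xi$. If $P'(\xi),Q'(\xi)>0$, it is a crossing cycle with return map $P\circ Q^{-1}$, and it is hyperbolic exactly when $D'(\xi)\ne0$.

\begin{lemma}\label{realize}
Let $Z\in\V_0$, and let $\phi,\psi$ be $C^\infty$-small functions supported in a fixed compact subset of $(-\delta,\delta)$. Then $P+\phi$ and $Q+\psi$ are the functions attached to some $\widetilde Z$ near $Z$. It depends smoothly on $(\phi,\psi)$ and equals $Z$ when $\phi=\psi=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be supported in $(-\delta',\delta')$, with $\chi(0)=1$. On $B$ put
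\[
\widetilde H^+=H^++\chi(y)\phi(x),\qquad \widetilde X=X^1\cdot\big(1,\,-\widetilde H^+_x/\widetilde H^+_y\big).
\]
Near $\partial B$ we have $\widetilde X=X$, so we extend $\widetilde X$ by $X$. The function $\widetilde H^+$ is a first integral of $\widetilde X$ that agrees with $H^+$ near $\partial B$. It is therefore the level function of $\widetilde X$. The construction of $\widetilde Y$ is the same.
\end{proof}

From now on we perturb $P$ and $Q$ directly. A formula that modifies them near a point is understood to be glued to the old functions by a fixed cutoff. For small parameters, this preserves any strict inequality that holds on the closure of the gluing zone.

\subsection{The shape of an essential cycle}

\begin{lemma}\label{shape}
Let $C$ be an essential cycle of $Z\in\V_0$. There are $\xi\in(-\delta,\delta)$ and continuous functions $g^-\le0\le g^+$ on $[\xi,\delta]$, with $g^\pm(\xi)=0$ and $g^-<g^+$ on $(\xi,\delta]$, such that $C\cap B$ is the graph of $g^-$, traversed leftwards, followed by the graph of $g^+$, traversed rightwards.
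\end{lemma}

\begin{proof}
Each passage through the tube adds one to the winding number of the Jordan curve $C$ in $\A_0$. So there is exactly one passage, and $C\cap B$ is a simple arc that meets $x=\delta$ only at its ends. Split it into maximal pieces $\gamma_0,\dots,\gamma_k$ on which $x$ is monotone. Say that $\gamma_i$ runs from $x=t_i$ to $x=t_{i+1}$, so that $t_0=t_{k+1}=\delta$. Leftward pieces are graphs in $\{y\le0\}$ and rightward pieces are graphs in $\{y\ge0\}$. Hence the turning points lie on $\Sigma$.

Suppose $k>1$. Then $t_2$ lies strictly between $t_0$ and $t_1$. Assume that $t_{i+2}$ lies strictly between $t_i$ and $t_{i+1}$, where $i+2\le k$. The pieces $\gamma_i$ and $\gamma_{i+2}$ are disjoint graphs in the same half-plane, and $\gamma_{i+2}$ starts on $\Sigma$. So $\gamma_{i+2}$ stays strictly closer to $\Sigma$ than $\gamma_i$. It cannot reach $x=t_{i+1}$, where $\gamma_i$ is on $\Sigma$. Thus $t_{i+3}$ lies strictly between $t_{i+1}$ and $t_{i+2}$. By induction $t_{k+1}<\delta$, a contradiction.
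\end{proof}

Let $x^\pm$ be the largest zero of $g^\pm$, and put $\zeta=\max\{x^+,x^-\}$. We call $I=[\xi,\zeta]$ the \emph{contact interval} of $C$.

Disjoint essential cycles have disjoint contact intervals. Indeed, let $C'$ be disjoint from $C$, with $\xi'\ge\xi$. At $x=\xi'$ the cycle $C'$ is on $\Sigma$, hence strictly between the two graphs of $C$. Both graphs of $C'$ remain between them. So $g^-<0<g^+$ on $[\xi',\delta]$, which gives $\zeta<\xi'$.

Put $U^\pm(x)=H^\pm(x,g^\pm(x))$. The function $U^+$ equals $P$ where $g^+=0$. Elsewhere it is locally constant and smaller than $P$. The same holds for $U^-$ and $Q$. Since $C$ is closed, $U^+(\delta)$ and $U^-(\delta)$ have a common value $u$, and
\begin{equation}\label{last}
P(x^+)=Q(x^-)=u,\qquad P>u\ \text{ on }(x^+,\delta],\qquad Q>u\ \text{ on }(x^-,\delta].
\end{equation}
In particular, $P$ increases just to the right of $x^+$, and $Q$ increases just to the right of $x^-$. We shall use two more facts.
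\begin{itemize}
\item[$(F_1)$] If $g^+$ or $g^-$ vanishes on an interval, then $P'Q'\le0$ there.
\item[$(F_2)$] Let $P$ be monotone on a closed subinterval of $[\xi,\delta]$. If $g^+$ vanishes at the endpoint where $P$ is larger, then $g^+$ vanishes on the whole subinterval. The same holds for $Q$ and $g^-$.
\end{itemize}
Fact $(F_1)$ holds because no orbit of $X$ or $Y$ runs along $J$, so $C$ must slide there. For $(F_2)$, suppose $g^+(x)\ne0$. Let $x'$ be the first zero of $g^+$ met in going from $x$ towards that endpoint. Then $P(x')=U^+(x)<P(x)$, against monotonicity.

\begin{lemma}\label{key}
The following statements hold for every essential cycle, and so do their images under the symmetry.
\begin{itemize}
\item[$(a)$] If $x^+>\xi$, then $P$ has a local minimum in $(\xi,x^+]$.
\item[$(b)$] Suppose that $D$ has no zero in $I$ and that $P$ has no local maximum in $(\xi,\zeta)$. Then $D<0$ on $I$, and $P$ decreases just to the right of $\xi$.
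\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Suppose that $P$ increases on $[\xi,x^+]$. By $(F_2)$, $g^+$ vanishes there. By $(F_1)$, $Q$ decreases there. By $(F_2)$ again, $g^-$ vanishes there too, which contradicts $g^-<g^+$. So $P'<0$ somewhere in $(\xi,x^+)$. Since $P$ increases just to the right of $x^+$, the claim follows.

$(b)$ The function $P$ increases just to the right of $x^+$, hence on all of $[x^+,\zeta]$. By $(F_1)$, $Q$ decreases on every subinterval of $[x^+,\zeta]$ on which $g^-$ vanishes. So $U^-$ is nonincreasing on $[x^+,\delta]$, and
\[
P(x^+)=u=U^-(\delta)\le U^-(x^+)\le Q(x^+).
\]
As $D$ has no zero in $I$, it is negative on $I$.

If $x^-\ge x^+$, then \eqref{last} gives $D(x^-)\ge0$, which is impossible. Hence $x^+>x^-\ge\xi$. By $(a)$, $P$ has a local minimum in $(\xi,\zeta]$. It has no local maximum in $(\xi,\zeta)$, so it decreases from $\xi$ up to that minimum.
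\end{proof}

\subsection{Sliding dynamics}
By \eqref{svf}, $Z^s=X$ at a regular-fold point of $X$, and $Z^s=Y$ at a regular-fold point of $Y$. So sliding motion goes to the right near the former and to the left near the latter. The next lemma restates the critical crossing and grazing-sliding bifurcations in terms of $P$ and $Q$. We allow ourselves to translate $x$ and the levels.

\begin{lemma}\label{create}
\begin{itemize}
\item[$(a)$] Let $0$ be a closing point with contact orders $(2,1)$ or $(1,2)$. An arbitrarily small perturbation supported near $0$ produces a regular sliding cycle whose contact interval is near $0$.
\item[$(b)$] Let $P(0)=Q(0)=0$, and let $q>0$ be small. Assume that $P>0$ on $(0,\delta]$, that $Q>0$ on $(0,\delta]\setminus\{q\}$, and that $Q(q)=Q'(q)=0<Q''(q)$. Assume also that
\[
D(x)P'(q)<0\quad\text{for small }x>0 .
\]
Add a small constant $\kappa>0$ to $Q$ near $q$. Then $0$ becomes a closing point, and there is a regular sliding cycle whose contact interval lies in $(0,\delta)$ and tends to $[0,q]$ as $\kappa\to0$.
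\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ By the symmetry, take the orders to be $(2,1)$ and the level to be $0$. Subtract a small $\kappa>0$ from $P$ near $0$. The orbit of $X$ from the fold has level $-\kappa$. It returns to $\Sigma$ at the point $x_0<0$ near $0$ where $Q(x_0)=-\kappa$. This point is in $\Sigma^s$, and the trajectory slides from it to the right, back to the fold.

$(b)$ The new function $Q$ is positive on $(0,\delta]$, so $0$ is a closing point. The fold $q$ now has level $\kappa$. In what follows, $x_1\to0^+$ and $x_0\to q$ as $\kappa\to0$. Note that $P'$ and $Q'$ are positive just to the right of $0$.

Suppose $P'(q)<0$. The orbit of $Y$ from $q$ moves left and crosses $\Sigma$ at the point $x_1$ where $Q(x_1)=\kappa$. It then leaves $B$ along $X$ at the level $u=P(x_1)$. We have $u>\kappa$ because $D(x_1)>0$, and $u\to0$. So the trajectory returns to $\Sigma$ at a point $x_0>q$ with $Q(x_0)=u$. This point is in $\Sigma^s$, and the trajectory slides from it to the left, back to $q$.

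Suppose $P'(q)>0$, and follow the orbit of $Y$ from $q$ backwards. It leaves $B$, comes back along $X$, and crosses $\Sigma$ at the point $x_1$ where $P(x_1)=\kappa$. Then it follows $Y$ backwards, to the right, at the level $Q(x_1)$. This level tends to $0$ and exceeds $\kappa$, because $D(x_1)<0$. So the trajectory meets $\Sigma$ at a point $x_0<q$ of $\Sigma^e$, and it slides backwards from there to $q$.
\end{proof}

\section{Proof of Theorem \ref{TA}}\label{proofA}

By the symmetry we may assume $a\le b=\ell$. By \eqref{der}, and after reducing $\V_0$, the function $Q^{(b-1)}$ has a unique zero $p=p(Z)$ in $J$. This zero is simple and near $0$. Define
\[
\eta(Z)=\big(Q'(p),\dots,Q^{(b-2)}(p),\,D(p),D'(p),\dots,D^{(n-1)}(p)\big).
\]

Suppose $\eta(Z)=0$. By \eqref{der}, the functions $Q-Q(p)$ and $D$ have orders exactly $b$ and $n$ at $p$. Then $P-P(p)$ has order at least $\min\{b,n\}\ge a$, hence exactly $a$. By \eqref{der} again, $P$ and $Q$ increase on $[p,\delta]$. So $p$ is a closing point of type $(a,b,n)$.

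Conversely, a simple cycle of this type in $\A_0$ has its tangency at a zero of $Q^{(b-1)}$, that is, at $p$. The definition of the type then gives $\eta(Z)=0$. This proves $(i)$.

For $(ii)$, use Lemma \ref{realize} near $p$ to add $\sum_{i=1}^{b-2}\alpha_i(x-p)^i$ to $Q$ and $\sum_{i=0}^{n-1}\beta_i(x-p)^i$ to $D$. The point $p$ does not move, and $\eta$ changes by the vector with entries $i!\,\alpha_i$ and $i!\,\beta_i$. \qed

\section{Proof of Theorem \ref{TB}}\label{proofB}

\subsection{The upper bounds}
We list disjoint essential cycles in the order of their contact intervals $I_i=[\xi_i,\zeta_i]$.

\emph{Non-sliding cycles.} For such a cycle $U^+$ and $U^-$ are both constant and equal to $u$, so $D(\xi)=0$. Hence $c\le n$.

\emph{Sliding cycles.} Let $C_1,\dots,C_s$ be the sliding cycles, with $s\ge1$. Each has $\zeta_i>\xi_i$. By Lemma \ref{key}$(a)$, we can assign to $C_i$ a local minimum of $P$ in $(\xi_i,x_i^+]$ or a local minimum of $Q$ in $(\xi_i,x_i^-]$.

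Suppose that $k^+$ of the cycles $C_2,\dots,C_s$ receive a minimum of $P$, and that $k^-$ receive a minimum of $Q$. Since $P$ increases just to the right of $x_1^+$, each of these $k^+$ minima is preceded by its own local maximum in $(x_1^+,\delta)$. So $P'$ has at least $2k^+$ zeros in $(x_1^+,\delta)$. Likewise $Q'$ has at least $2k^-$ zeros in $(x_1^-,\delta)$. The minimum assigned to $C_1$ is one more zero. Therefore
\[
2(s-1)+1\le(a-1)+(b-1),
\]
which gives $s\le S$.

\emph{All cycles.} Let $n<\infty$, and let $C_1,\dots,C_N$ be all the given cycles. By the symmetry we may assume $a\le b$. When $a=b$ we may also assume that $D$ is not negative throughout $I_1$. Let $T$ be the set formed by the zeros of $D$ and the local maxima of $P$. It has at most $n+e$ points. Put $\zeta_0=-\delta$. It suffices to show that each interval $(\zeta_{i-1},\zeta_i]$ meets $T$.

Suppose that one of them does not. By Lemma \ref{key}$(b)$, $D<0$ on $I_i$ and $P$ decreases just to the right of $\xi_i$. Since there is no point of $T$ in $(\zeta_{i-1},\xi_i]$, it follows that
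\begin{equation}\label{contra}
D(\zeta_{i-1})\le0\quad\text{and}\quad P\text{ decreases just to the right of }\zeta_{i-1}.
\end{equation}

Let $i\ge2$. If $\zeta_{i-1}=x^+_{i-1}$, then $P$ increases just to the right of $\zeta_{i-1}$. Otherwise $\zeta_{i-1}=x^-_{i-1}>x^+_{i-1}$, and \eqref{last} gives $D(\zeta_{i-1})>0$. Both alternatives contradict \eqref{contra}.

Let $i=1$. Since $D<0$ on $I_1$, our normalization forces $a<b$. Then $D_0$ and $P_0$ have the same leading term. So $D(-\delta)$ has sign $(-1)^a$ and $P'(-\delta)$ has sign $(-1)^{a-1}$. One of them is positive, which again contradicts \eqref{contra}. This proves $(i)$.

\subsection{The lower bounds}

\begin{proposition}\label{lower}
Let $(P,Q)$ have a closing point of type $(a,b,n)$, with $n<\infty$. Let $e$ and $S$ be the numbers attached to this type, and let
\[
0\le j\le\min\{n,\,S-e\}.
\]
Given a neighborhood $J'$ of the closing point, there are arbitrarily small perturbations supported in $J'$ that have $n-j$ hyperbolic crossing cycles and $e+j$ regular sliding cycles, with contact intervals in $J'$.
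\end{proposition}

\begin{proof}
Place the closing point at $0$, with level $0$. By the symmetry we may assume that $D>0$ just to the right of $0$. Near $0$ we then have
\[
Q=x^bv(x),\qquad D=x^nw(x),\qquad v,w>0 .
\]
Since $P=Q+D$, we get $a=\min\{b,n\}$. So the type is determined by $(b,n)$.

Each perturbation below is chosen much smaller than the preceding ones. Cycles already constructed therefore persist. The first three steps treat special cases.

\smallskip
\emph{Step 1: $n$ crossing cycles, for any $(b,n)$.} Add $\e x$ to $P$ and $Q$, so that $P'(0),Q'(0)>0$. Then change $P$ so that $D=w(x)\prod_{i=1}^n(x-t_i)$, with distinct small $t_i$. Each $t_i$ is a closing point and gives a hyperbolic crossing cycle.

\smallskip
\emph{Step 2: $n-1$ crossing cycles and one sliding cycle, for $b\ge2$.} Add $\e x^2$ to $P$ and $Q$. If $n=1$, apply Lemma \ref{create}$(a)$.

If $n\ge2$, both functions now have a nondegenerate minimum at $0$. Replace $D$ by
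\[
\widetilde D=w(x)\,x\prod_{i=1}^{n-1}(x-t_i),
\]
with distinct small $t_i>0$. Do this by changing only $P$ if $\widetilde D'(0)>0$, and only $Q$ if $\widetilde D'(0)<0$. Both functions remain strictly convex near $0$. One has derivative zero at $0$, and the other has positive derivative. So the $t_i$ give hyperbolic crossing cycles, and Lemma \ref{create}$(a)$ applies at $0$.

\smallskip
\emph{Step 3: two sliding cycles, for $b\ge3$ and $n=2$.} Adding a small positive multiple of $x^3$ to $P$ and $Q$, we may assume $b=3$. Keep $P$, which has order $2$, and replace $Q$ by $x(x-\e)^2v(x)$. Now $P'(\e)>0$, and $D<0$ just to the right of $0$. Lemma \ref{create}$(b)$, with $q=\e$, gives one sliding cycle. It leaves a closing point at $0$ with orders $(2,1)$, and Lemma \ref{create}$(a)$ gives the second cycle.

\smallskip
These steps prove the proposition when $a\le2$, in which case $e=0$. Step 1 covers $j=0$. If $j=1$, then $S\ge1$ forces $b\ge2$, and Step 2 applies. If $j\ge2$, then $S\ge2$ forces $b\ge3$. Hence $j\le n=a\le2$, and Step 3 applies.

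\smallskip
\emph{Step 4: induction on $n$, for $a\ge3$.} Here $b,n\ge3$. Choose $k$ and $j'$ according to the following table.
\[
\begin{array}{c|c|c|l}
 & k & j' & \text{cycles to be created near }x=\e\\ \hline
j=0 & 2 & 0 & \text{two crossing}\\
1\le j\le n-1 & 2 & j-1 & \text{one crossing and one sliding}\\
j=n & 4 & n-2 & \text{two sliding}
\end{array}
\]
In the last row $n\le S-e\le(b+1)/2$, so $b\ge2n-1\ge n+2$. Thus in every row $b-k\ge1$ and $\min\{b-k,n-2\}=a-2$. Put
\[
Q_1=x^{b-k}(x-\e)^kv(x),\qquad D_1=x^{n-2}(x-\e)^2w(x),\qquad P_1=Q_1+D_1 .
\]
On $[0,\delta]$ the functions $P_1$ and $Q_1$ are nonnegative and vanish only at $0$ and $\e$.

Fix $\e$ and use the coordinate $z=x-\e$. We claim that a small perturbation near $z=0$ achieves the following.
\begin{itemize}
\item[$(*)$] Near $z=0$ we have $P>0$ and $Q\ge0$. The function $Q$ has a single zero $q$ there, with $Q''(q)>0$ and $P'(q)<0$. The two cycles in the table exist, and their contact intervals lie to the right of $q$.
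\end{itemize}

For the first and last rows, write $Q_1'=z^{k-1}v_1(z)$, with $v_1(0)>0$. For small $\sigma>0$ define
\[
Q_2'=(z+\sigma)z^{k-2}v_1(z),\qquad Q_2(-\sigma)=0,\qquad P_2=Q_2+D_1 .
\]
Since $k$ is even, $Q_2\ge0$, and its only zero is a nondegenerate minimum at $q=-\sigma$. Also $P_2>0$ and $P_2'(q)=D_1'(-\sigma)<0$. The point $z=0$ is a closing point with $(b,n)=(k-1,2)$. Apply to it Step 1 if $k=2$, and Step 3 if $k=4$, with support away from $q$.

For the middle row, write $D_1=z^2w_1(z)$, with $w_1(0)>0$. Put
\[
P_2=P_1+\kappa,\qquad Q_2=P_2-z(z-\sigma)w_1(z),
\]
where the constant $\kappa$ is chosen so that the minimum of $Q_2$ near $z=0$ is $0$. Both functions are strictly convex there, and $Q_2'(0)>0=P_2'(0)$. So this minimum is attained at some $q<0$, with $P_2'(q)<0$, and $\kappa>0$. The point $z=\sigma$ gives a hyperbolic crossing cycle. The point $z=0$ is a closing point with orders $(2,1)$. Apply Lemma \ref{create}$(a)$ to it, with support away from $q$. This proves $(*)$.

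We still have $D>0$ just to the right of $x=0$, and $P'(q)<0$. So Lemma \ref{create}$(b)$ gives a third cycle, which is sliding. It leaves a closing point at $x=0$ with pair $(b-k,n-2)$. The numbers attached to this new type satisfy
\[
e'=e-1,\qquad S'-e'=S-e-k/2 .
\]
In each row of the table, $0\le j'\le\min\{n-2,S'-e'\}$. By induction, the closing point at $0$ produces $n-2-j'$ crossing cycles and $e-1+j'$ sliding cycles. Near $\e$ we created $2-(j-j')$ crossing cycles and $j-j'$ sliding ones. Together with the third cycle, this makes $n-j$ crossing cycles and $e+j$ sliding cycles. They are distinct, because their contact intervals are.
\end{proof}

Now let $(c,s)$ satisfy \eqref{bounds}, and let $n<\infty$. Put $j=\max\{0,s-e\}$. Then $j\le\min\{n,S-e\}$, $c\le n-j$ and $s\le e+j$. So $(ii)$ follows from Proposition \ref{lower} and Lemma \ref{realize}. The cycles tend to $\Gamma_0$ as $J'$ and the perturbation shrink.

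If $n=\infty$, then $a=b$. Add $\e x^N$ to $P$, with $N>\max\{a,c+s\}$. This gives a cycle of type $(a,a,N)$, and the finite case applies. \qed

\begin{remark}\label{topology}
If $n\ge r+2$, there is no finite bound in the $C^r$ topology. To see this, first add $\e x$ to $P$ and $Q$. Then replace $D$ by $(1-\chi(x/\sigma))D$, where $\chi$ is a cutoff equal to $1$ near $0$. The change has $C^{r+1}$ norm $\CO(\sigma)$, so the construction of Lemma \ref{realize} changes $Z$ by a $C^r$-small amount. Now $D$ vanishes near $0$, and a further perturbation gives any number of crossing cycles. The perturbations in \cite{FC} are small only in the $C^1$ sense. This is why the lower bound $\max\{a,b\}-1$ found there may exceed $n+e$ when $a\ne b$.
\end{remark}

\section{Proof of Theorem \ref{TC}}\label{proofC}

Here $P$ and $Q$ are strictly convex on $J$, with minima at $p_X$ and $p_Y$.

\subsection{The polynomial and the crossing cycles}
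We use the Malgrange preparation theorem \cite[Chapter IV]{GG}. It says that a smooth function of $(x,\la)$ with a zero of order $n$ in $x$ at $(0,0)$ is locally the product of a nonvanishing smooth function and a monic polynomial of degree $n$ in $x$, whose coefficients are smooth in $\la$. Expanding this polynomial at $A$, we get
\[
D(x)=E(x)\,V(x-A),\qquad V(z)=Mz^n+\nu_{n-1}z^{n-1}+\dots+\nu_0 ,
\]
where $E(0)=1$ and all $\nu_i=0$ at $\la=0$. Put $h=E'(A)/(nE(A))$, and define $\mu$ by
\[
(1+ht)^n\,V\Big(\frac{t}{1+ht}\Big)=L\,W_\mu(t).
\]
The factor $L$ makes the leading coefficient of $W_\mu$ equal to $M$, and it tends to $1$. Then $L\mu_0=\nu_0$ and $L\mu_1=\nu_1+nh\nu_0$. Hence
\begin{equation}\label{mu}
D(A)=K\mu_0,\qquad D'(A)=K\mu_1,\qquad\text{where } K=LE(A)\to1 .
\end{equation}
Both $D'(p_X)=-Q'(p_X)$ and $D'(p_Y)=P'(p_Y)$ have the sign of $p_Y-p_X$. So $\mu_1$ has this sign too.

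For small $\la$, all zeros of $D$ in $J$ and all roots of $W_\mu$ are near $0$. The increasing map $t\mapsto A+t/(1+ht)$ sends the nonnegative roots of $W_\mu$ to the zeros of $D$ in $[A,\delta]$, preserving multiplicities and the sign of the derivative. By convexity, these zeros are exactly the closing points. Those larger than $A$ give crossing cycles with return map $P\circ Q^{-1}$. This proves $(b)$, and it proves $(a)$ once we know $(d)$.

\subsection{The trajectory through the fold}
Let $N=X^1Y^2-Y^1X^2$ be the numerator in \eqref{svf}. Near $0$ we have $N'>0$, and $N$ has opposite signs at $p_X$ and $p_Y$ when they differ. So there is exactly one pseudo-equilibrium $p^*$ between the folds. It is repelling for $Z^s$ in $\Sigma^s$, and attracting in $\Sigma^e$. Expanding $X^2$ at $p_X$ and $Y^2$ at $p_Y$ gives
\begin{equation}\label{omega}
\frac{p^*-p_Y}{p_X-p_Y}\to\omega\qquad\text{as }\la\to0 .
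\end{equation}

Let $\mu_1<0$, so that $p_Y<p^*<p_X=A$. The trajectory $\gamma$ has level $P(p_X)$. It returns to $\Sigma\cap B$ at the point $x\ge p_Y$ where $Q(x)=P(p_X)$, if there is one. Otherwise it leaves through the left side of $B$. By \eqref{mu},
\[
\theta=K\,\frac{Q(p_X)-P(p_X)}{Q'(p_X)^2}.
\]
Define
\[
\kappa_1=K\,\frac{Q(p_X)-Q(p^*)}{Q'(p_X)^2},\qquad
\kappa_2=K\,\frac{Q(p_X)-Q(p_Y)}{Q'(p_X)^2}.
\]
Since $Q$ increases on $[p_Y,\delta]$, we have $0<\kappa_1<\kappa_2$. The values $\theta=0,\kappa_1,\kappa_2$ correspond to $x=p_X,p^*,p_Y$, and $x$ decreases as $\theta$ increases. Sliding motion goes away from $p^*$, so the seven cases of $(c)$ follow. The limits of $\kappa_1$ and $\kappa_2$ follow from \eqref{omega} and Taylor's formula at $p_Y$. The case $\mu_1>0$ follows by the symmetry, which replaces $\omega$ by $1-\omega$.

\subsection{There are no other cycles}
A contractible cycle lies in $B$. It contains an arc of $X$ or $Y$ that leaves $\Sigma$ and comes back to it. This would give $P$ or $Q$ a local maximum, which is impossible.

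An essential cycle with $\zeta=\xi$ comes from a closing point, by \eqref{last}. Let $\zeta>\xi$, say $x^+>\xi$. Lemma \ref{key}$(a)$ gives $\xi<p_X\le x^+$. By $(F_2)$, the cycle slides on $[\xi,p_X]$ and on $[p_X,x^+]$. By $(F_1)$, $p_Y\le\xi$ and $x^+=p_X$. Lemma \ref{key}$(a)$, applied to $Q$, now gives $x^-=\xi$. So the cycle is $\gamma$. This proves $(d)$.

\subsection{Transversal families}
Let $\mu^X$ and $\mu^Y$ be the smooth maps obtained by using $p_X$ and $p_Y$, respectively, in place of $A$. The three vectors $(D(A),\dots,D^{(n-1)}(A))$, $\nu$ and $\mu$ vanish at $\la=0$. To first order in $\la$, they are related by invertible triangular matrices.

For $A=p_Y$ the first of these vectors is $\eta(Z_\la)$. So, under the hypothesis of $(e)$, $\mu^Y$ is a local diffeomorphism. To first order, replacing $p_Y$ by $p_X$ changes only the last entry, by
\[
n!\,M\,(p_X-p_Y)=-\,n!\,M\,D'(p_Y)/P_0''(0).
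\]
For $n\ge3$ this change is unipotent. For $n=2$ it multiplies the last entry by $1-2M/P_0''(0)=Q_0''(0)/P_0''(0)\ne0$. Hence $\mu^X$ is a local diffeomorphism as well.

The two maps agree where $p_X=p_Y$, and both $\mu_1^X$ and $\mu_1^Y$ have the sign of $p_Y-p_X$. So $\mu$ maps the two sides of $\{p_X=p_Y\}$ homeomorphically onto the two sides of $\{\mu_1=0\}$, locally. This proves $(e)$ and completes the proof of Theorem \ref{TC}. \qed

\subsection{The number of configurations}
Consider a family as in $(e)$. Let $d$ be the total multiplicity of the positive roots of $W_\mu$. There are $2^i$ lists of multiplicities with $d\le i$, counting the empty list.

If $d=n$, the coefficients of $W_\mu$ alternate in sign, so $\theta<0$. This gives $2^{n-1}$ configurations. A two-fold cycle of multiplicity $n'\in\{2,\dots,n\}$ coexists with precisely the lists having $d\le n-n'$. This gives $2^{n-1}-1$ configurations.

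Eight cases remain: the seven of $(c)$, and $\mu_1=0\ne\mu_0$. We claim that each occurs with every list having $d\le n-1$.

For $d\ge1$, let $G$ be monic of degree $n-1$, with the prescribed positive roots placed in $(0,\e^2)$ and all its other roots at $-\e$. For small $\e$, the number $\rho_0=-G(0)/G'(0)$ lies in $(0,\e)$. Take $W_\mu=M(t+\rho)G(t)$. Then
\[
\mu_0=MG(0)\,\rho,\qquad \mu_1=MG(0)\,(1-\rho/\rho_0).
\]
As $\rho$ runs over $[0,\rho_0)$, $\theta$ runs from $0$ to $+\infty$, while $\kappa_1$ and $\kappa_2$ are continuous and bounded. At $\rho=\rho_0$ we have $\mu_1=0\ne\mu_0$, and just beyond it $\theta<0$.

For $d=0$, use $M(t^n+\alpha t+\beta)$ with $\alpha,\beta\ge0$, and then with $\beta>0$ and a sufficiently small $\alpha<0$.

The total is $2^{n-1}+(2^{n-1}-1)+8\cdot2^{n-1}=5\cdot2^n-1$. The restrictions used above hold in any family, so no other configuration occurs.

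\section{Piecewise Hamiltonian examples}\label{example}

Given integers $b,n\ge1$, put
\[
G(x)=x^b(1-x),\qquad F(x)=G(x)+x^n(1-x)^{n+1},
\]
and take $X_0=(1,F'(x))$ and $Y_0=(-1,G'(x))$. These fields are Hamiltonian, with first integrals $F(x)-y$ and $G(x)+y$. The graphs $y=F(x)$ and $y=-G(x)$ over $[0,1]$ form a simple cycle. It crosses $\Sigma$ at $x=1$, where $F'=G'=-1$.

Place $\tau$ in the lower half-plane, with coordinate $G(x)+y$. Then $Q_0=G$ and $P_0=\Phi\circ F$, where $\Phi$ is the composition of $G$ with the local inverse of $F$ at $x=1$. Since $F-G=\CO((1-x)^{n+1})$, we have $\Phi(u)=u+\CO(u^{n+1})$. Therefore $D_0(x)=x^n+\CO(x^{n+1})$, and the cycle has type $(\min\{b,n\},b,n)$. Up to the symmetry, every type with $n<\infty$ arises in this way.

For $b=n=3$ we get a cusp-cusp cycle. By Theorem \ref{TB} it can produce three crossing cycles and one sliding cycle, or two of each, and never five disjoint essential cycles.

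For $b=2\le n$, replace $x^n$ in $F$ by $x^n+\la_{n-1}x^{n-1}+\dots+\la_0$. Then $p_Y=0$ for all $\la$, and
\[
\frac{\partial D}{\partial\la_i}\Big|_{\la=0}=x^i(1-x)^{n+1}+\CO(x^n).
\]
The Jacobian matrix of $\la\mapsto\eta(Z_\la)$ is thus triangular and invertible. So this polynomial family displays the whole diagram of Theorem \ref{TC}.

\section{Conclusion and further directions}\label{conclusion}

For simple cycles with finite contact orders, Theorem \ref{TB} settles the cyclicity and its distribution between crossing and sliding cycles, with no genericity hypothesis. For two-fold cycles of finite multiplicity, Theorem \ref{TC} also gives the bifurcation diagram.

Three problems remain open. First, for contact orders above two we have not described the full diagram, and we have not counted the contractible cycles born at the singularity itself. Second, condition $(C)$ excludes grazing loops and cycles that pass through the singularity without turning back. For these, only lower bounds are known to us at arbitrary contact order \cite{FC,CFL}. Third, one may ask for the exact cyclicity of a polycycle with several tangential singularities. Each singularity then has its own pair $(P,Q)$, and the count must take their composition into account.

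\end{document}
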